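\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bone}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\codim}{codim}

\title{Rank-metric codes of every non-square shape and their list decoding beyond the unique decoding radius}
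\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho$ be the ratio of the number of rows to the number of columns of a rank-metric code of rate $R$. Xing and Yuan asked for explicit codes of a given ratio $\rho\in(0,1)$ that are efficiently list decodable beyond the radius $(1-R)/2$. They found such codes for $\rho\le1/2$ at low rate, and Liu, Xing and Yuan reached ratios up to $2/3$. Efficient decoding up to the radius $1-R-\epsilon$ has required $\rho=O(\epsilon^2)$.

We construct explicit linear codes over any fixed finite field, with constant list size and deterministic polynomial time decoding, that improve these results in three ways. (i) For every $\rho<1$ the radius is at least $(1-\sqrt{2R})/(1+\rho)$, which exceeds $(1-R)/2$ at small positive rates. (ii) For $\rho<4/7$ the radius exceeds $(1-R)/2$ at every rate. (iii) The radius $1-R-\epsilon$ is attained with $\rho=\Theta(\epsilon/\log(1/\epsilon))$, which is optimal up to the logarithm. A Monte Carlo version has list size $O(1/\epsilon)$. The case of square matrices remains open.

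We write a matrix as a sequence of constant size matrices over a large extension field. An error of low rank satisfies recurrences from both sides, and these confine each term of the sequence to a variety whose codimension grows along the sequence. The code places information in each term according to this codimension. To keep the list small we construct a substitute for subspace designs that tolerates a Frobenius twist changing from term to term.
\end{abstract}

\section{Introduction}
A rank-metric code is a set of matrices in which distance is measured by the rank of the difference. These codes go back to Delsarte \cite{Del} and Gabidulin \cite{Ga85}, and they are used in network coding \cite{KK08} and cryptography \cite{GPT91}. Gabidulin codes of rate $R$ are efficiently decodable up to the relative radius $(1-R)/2$, but some of them have exponentially large lists just beyond this radius \cite{RWZ15}. All known ways of going further in polynomial time need matrices that are considerably wider than they are tall. This paper reduces that requirement.

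Write $\MM_{n\times t}(\F_q)$ for the space of $n\times t$ matrices over $\F_q$, where $n\le t$. A code $\mC\subseteq\MM_{n\times t}(\F_q)$ has \emph{rate} $\log_q|\mC|/(nt)$ and \emph{ratio} $n/t$.

\begin{defn}
The code $\mC$ is $(\tau,L)$-list decodable if, for each $Y\in\MM_{n\times t}(\F_q)$, at most $L$ codewords $M$ satisfy $\rank(Y-M)\le\tau n$. A list decoder for the radius $\tau$ finds all these codewords.
\end{defn}

We call a family of linear codes \emph{explicit} if a basis can be computed deterministically in time polynomial in $n$.

\subsection{Known results}
The combinatorial limit was determined by Ding.

\begin{prop}[\cite{D15}]\label{prop:capacity}
Suppose that $n/t\to\rho$. Codes that are $(\tau,{\rm poly}(n))$-list decodable have asymptotic rate at most $(1-\tau)(1-\rho\tau)$. A random code whose rate is $\epsilon$ below this bound is $(\tau,O(1/\epsilon))$-list decodable with high probability.
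\end{prop}

Thus, at a fixed rate $R\in(0,1)$, the radius $1-R-\epsilon$ is possible only if $\rho=O(\epsilon)$. Random linear codes also attain the bound \cite{GR18}. Gabidulin codes with random evaluation points attain the radius $1-R-\epsilon$ \cite{GXYZ24,GXYZ25}, even over a fixed base field \cite{YZ26}. These results do not come with efficient decoders.

On the algorithmic side, Guruswami and Xing \cite{GX13} decoded random subcodes of Gabidulin codes up to the radius $1-R-\epsilon$, and Guruswami, Wang and Xing \cite{GWX16} made the subcodes explicit. The ratio in both papers is $O(\epsilon^2)$. Xing and Yuan \cite{XY} considered the ratio $\rho=1/b$, where $b+1$ is a prime power and $q$ is a suitable power of $b+1$. For each integer $1\le c\le b$, their main theorem gives the radius $\tau$ at the rate
\begin{equation}\label{eq:XY}
\frac{b-c+1}{b}\left(1-\frac{c+1}{c}\,\tau\right)-\epsilon .
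\end{equation}
The list size is $\exp(O(1/\epsilon^2))$ for explicit codes and $O(1/\epsilon)$ for a Monte Carlo construction. For $\rho=1/2$ this beats unique decoding when $R<1/5$. Later, Liu, Xing and Yuan \cite{LXY23} passed the radius $(1-R)/2$ for ratios up to $2/3$. To our knowledge this is the largest ratio reached so far.

Two problems are posed in \cite{XY}.
\begin{quote}
{\bf Problem 1.} Given $\rho\in(0,1)$, find explicit codes of ratio $\rho$ with an efficient list decoder for a radius larger than $(1-R)/2$.

{\bf Problem 2.} Find explicit codes of ratio $\Theta(\epsilon)$ with an efficient list decoder for the radius $1-R-\epsilon$.
\end{quote}

\subsection{Our results}
We solve Problem 1 for every ratio, in an interval of rates that depends on the ratio, and we solve Problem 2 up to a logarithmic factor. Both results follow from one trade-off.

Let $1\le a\le b$ be integers. For $1\le k\le ab$, let $\theta_k=\theta_k(a,b)$ be the largest possible value of the $k$-th smallest of the $ab$ numbers $\kappa_i+\nu_j$, where $\kappa_1,\dots,\kappa_a,\nu_1,\dots,\nu_b$ are nonnegative reals with $\sum_i\kappa_i\le1$ and $\sum_j\nu_j\le1$. With $x_+=\max\{x,0\}$, put
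\begin{equation}\label{eq:R}
R_{a,b}(\rho,\tau)=\frac1{ab}\sum_{k=1}^{ab}\bigl(1-\max\{a,\rho b\}\,\theta_k\,\tau\bigr)_+ .
\end{equation}

\begin{theorem}{\bf (Main Theorem)}\label{thm:main}
Fix a prime power $q$, integers $1\le a\le b$, and reals $\rho\in(0,1]$, $\tau\in(0,1)$ and $0<\epsilon<R_{a,b}(\rho,\tau)$. Let $n$ be sufficiently large and let $t=\lceil n/\rho\rceil$.
\begin{itemize}
\item[{\rm (i)}] There is an explicit $\F_q$-linear code in $\MM_{n\times t}(\F_q)$ of rate at least $R_{a,b}(\rho,\tau)-\epsilon$ that is $(\tau,L)$-list decodable, where $L$ depends only on $q,a,b,\epsilon$. It has a deterministic polynomial time list decoder. If $a=1$, then $L=\exp(O(1/\epsilon))$, with the implied constant depending on $q$ and $b$.
\item[{\rm (ii)}] One can sample in polynomial time a code in $\MM_{n\times t}(\F_q)$ of rate at least $R_{a,b}(\rho,\tau)-\epsilon$ that is $(\tau,4/\epsilon)$-list decodable with probability $1-q^{-\Omega(n^2)}$. Its encoder and list decoder run in polynomial time.
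\end{itemize}
\end{theorem}

We say that $(R,\tau)$ is \emph{achievable at ratio $\rho$} if, over every fixed finite field, there are explicit linear codes of ratio tending to $\rho$ and rate at least $R$ with a deterministic polynomial time list decoder for the radius $\tau$ and constant list size. Taking $a/b$ close to $\rho$ gives the first corollary, and taking $a=1$ gives the second.

\begin{cor}\label{cor:ratio}
Let $\rho\in(0,1)$ and $0<\tau<1/(1+\rho)$, and put $y=(1+\rho)\tau$. Then $(R,\tau)$ is achievable at ratio $\rho$ whenever $0<R<1-y+y\ln y$. In particular, every rate $0<R<1/2$ is achievable with the radius
\[\tau=\frac{1-\sqrt{2R}}{1+\rho},\]
which is larger than $1/2$ for $R<(1-\rho)^2/8$.
\end{cor}

\begin{cor}\label{cor:rate}
Let $b=\lfloor1/\rho\rfloor$. Then $(R,\tau)$ is achievable at ratio $\rho$ whenever
\begin{equation}\label{eq:staircase}
0<R<\frac1b\sum_{c=1}^{b}\left(1-\frac{c+1}{c}\,\tau\right)_+ .
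\end{equation}
Moreover, the following hold for every $R\in(0,1)$.
\begin{itemize}
\item[{\rm (i)}] If $\rho<4/7$, some radius larger than $(1-R)/2$ is achievable. If $\rho\le1/2$, every radius below $\frac47(1-R)$ is achievable.
\item[{\rm (ii)}] For small $\epsilon>0$, the radius $1-R-\epsilon$ is achievable at a ratio $\rho=\Theta(\epsilon/\log(1/\epsilon))$.
\end{itemize}
\end{cor}

\begin{rmk}
The summands in \eqref{eq:staircase} form an increasing staircase. Up to $\epsilon$, the rate \eqref{eq:XY} is the area of one rectangle under this staircase, while our rate is the whole area. So our rate is never smaller, and it is strictly larger for $0<\tau<(b-1)/b$. In addition, the conditions on $b$ and $q$ disappear, and the deterministic list size drops from $\exp(O(1/\epsilon^2))$ to $\exp(O(1/\epsilon))$.
\end{rmk}

\begin{rmk}
Ideally one would decode efficiently at the rate $(1-\tau)(1-\rho\tau)$ of Proposition \ref{prop:capacity} for all $\rho\le1$. We do not achieve this. The rate \eqref{eq:R} is at most $(1-(1+\rho)\tau)_+$, so it gives nothing beyond unique decoding for square matrices. We also do not know how to remove the logarithm in Corollary \ref{cor:rate}(ii), or how to extend Corollary \ref{cor:rate}(i) to all $\rho<1$. For $a\ge2$, the list size in Theorem \ref{thm:main}(i) is a very large constant, and the exponent in the construction time depends on $q,a,b,\epsilon$.
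\end{rmk}

\subsection{Our techniques}
We cut a matrix into $a\times b$ blocks and take the Gabidulin syndromes of each block. This turns the matrix into a sequence $S_0,S_1,\dots$ of $a\times b$ matrices over a large field. The sequence of an error of rank $e$ satisfies $a$ recurrences from the left and $b$ recurrences from the right, and on each side the orders add up to at most $e$. A left recurrence of order $\kappa_i$ and a right recurrence of order $\nu_j$ together impose one condition on $S_d$ as soon as $d\ge\kappa_i+\nu_j$. Hence $S_d$ satisfies at least $k$ conditions once $d\ge\theta_ke$, and the code can store almost $k$ field elements there. In \cite{GX13,GWX16,XY}, a single interpolation equation is used for all coefficients. Our gains come from letting the number of conditions grow with $d$ and from allowing $a>1$.

The recurrences are the skew analogue of those in shift-register synthesis \cite{Mas69} and partial realization theory \cite{Kal71}. For $a=1$ they are familiar from interleaved Gabidulin codes \cite{SJB11,WZZ14}, which correct most errors, but not all, up to the radius $\frac b{b+1}(1-R)$. The conditions we obtain are determinantal. We reduce their solutions to a constant number with a linearized variant of the evasive varieties of Dvir and Lovett \cite{DL12} and Dvir, Koll\'ar and Lovett \cite{DKL14}.

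It remains to show that the decoder branches only a bounded number of times. For $a=1$ this follows the subspace design idea of \cite{GX13,GWX16}. For $a>1$ there is no periodicity to exploit, because the left and right conditions at step $d$ are twisted against each other by the $d$-th power of Frobenius. We show that many branching steps would produce a hypercube of algebraic relations among Frobenius conjugates, and that a dimension count rules this out for suitably chosen parity checks. A pseudorandom generator for polynomials \cite{Lov09,Vio09} finds such checks deterministically.

\subsection{Organization}
Section 2 defines the codes and computes their rate. Section 3 derives the recurrences, bounds the number of candidates in one decoding step, and deduces the corollaries from the Main Theorem. Section 4 chooses the parity checks and proves the two parts of the Main Theorem.

\section{Construction of rank-metric codes}
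\subsection{Rank-metric codes as sequences}
Let $p$ be the characteristic of $\F_q$ and let $\Omega$ be its algebraic closure. For an integer $d$, we write $x^{[d]}=x^{q^d}$, and we apply this notation entrywise to vectors, matrices and subspaces. We abbreviate $\{1,\dots,a\}$ to $[a]$.

Fix the parameters of Theorem \ref{thm:main} and put
\[
g=\lceil4/\epsilon\rceil,\qquad n_0=g\left\lfloor\frac n{ag}\right\rfloor,\qquad t_0=g\left\lfloor\frac t{bg}\right\rfloor,\qquad N=\max\{n_0,t_0\},\qquad D=\min\{n_0,t_0\},
\]
\[
e=\lfloor\tau n\rfloor,\qquad \eta=\lceil D/g\rceil,\qquad N_0=N/g,\qquad K=\F_{q^N},\qquad K_0=\F_{q^{N_0}}\subseteq K .
\]
Then $e/D\to\max\{a,\rho b\}\tau$ as $n\to\infty$. Since $R_{a,b}(\rho,\tau)>0$ and $\theta_1\ge1/a+1/b$, we have $e\le aD$ for large $n$.

We will construct a code in $\MM_{an_0\times bt_0}(\F_q)$. Adding $O(1)$ zero rows and columns turns it into a code in $\MM_{n\times t}(\F_q)$ and changes the rate by $o(1)$. The decoder can delete these rows and columns, which does not increase the rank of the error, and discard candidates that are too far away at the end. So we work with $an_0\times bt_0$ matrices from now on.

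Let $\omega_1,\dots,\omega_N$ be an $\F_q$-basis of $K$. Cut a matrix $M$ into blocks $M^{(i,j)}$ of size $n_0\times t_0$, for $(i,j)\in[a]\times[b]$. Define $S_d(M)\in\MM_{a\times b}(K)$ by
\[
S_d(M)_{ij}=\sum_{x=1}^{n_0}\sum_{y=1}^{t_0}M^{(i,j)}_{xy}\,\omega_x^{[d]}\,\omega_y .
\]

\begin{lemma}\label{lem:sequence}
The map $M\mapsto(S_0(M),\dots,S_{D-1}(M))$ is an $\F_q$-linear bijection from $\MM_{an_0\times bt_0}(\F_q)$ to $\MM_{a\times b}(K)^D$. If $\rank E\le e$, there are $U\in\MM_{a\times e}(K)$ and $V\in\MM_{e\times b}(K)$ such that $S_d(E)=U^{[d]}V$ for all $d$.
\end{lemma}
\begin{proof}
Both spaces have dimension $abND$, so we only need injectivity, which can be checked on one block. The Moore matrix $(\omega_x^{[d]})_{0\le d<D,\,1\le x\le D}$ is invertible. If $n_0=D$, the vanishing of all $S_d$ therefore gives $\sum_yM_{xy}\omega_y=0$ for every $x$, so the block is zero. If $t_0=D$, raise the $d$-th equation to the power $q^{D-1-d}$ and argue in the same way with $x$ and $y$ exchanged.

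If $E=uv^T$, with $u$ and $v$ cut into pieces $u^{(i)}$ and $v^{(j)}$, then $S_d(E)_{ij}=\bigl(\sum_xu^{(i)}_x\omega_x\bigr)^{[d]}\bigl(\sum_yv^{(j)}_y\omega_y\bigr)$. Adding $e$ such terms proves the second claim.
\end{proof}

For $a=b=1$, requiring the first few terms of the sequence to vanish defines a Gabidulin code.

\subsection{Construction}
Put $w=ab$, and let $Q$ be the smallest power of $q$ with $Q>a^{w}$. Number the entries of an $a\times b$ matrix by $l=0,\dots,w-1$. For a tuple $\gamma=(\gamma_0,\dots,\gamma_{w-1})$ of distinct elements of $\Omega$ and for $0\le k\le w$, define
\[
\Phi_{k,\gamma}:\Omega^k\to\MM_{a\times b}(\Omega),\qquad \Phi_{k,\gamma}(z)_l=\Bigl(\sum_{i=0}^{k-1}z_i\gamma_l^{\,i}\Bigr)^{Q^l}.
\]
This map is $\F_q$-linear and injective. We fix such a tuple $\gamma$ in $K^w$ and write $\Phi_k$ for the corresponding map.

Fix also a $K_0$-basis $\xi=(\xi_0,\dots,\xi_{g-1})$ of $K$. To $z\in K^k$ we attach the polynomial
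\[
f_z(T)=\sum_{i=0}^{k-1}\sum_{j=0}^{g-1}\Tr_{K/K_0}(\xi_jz_i)\,T^{gi+j}\in K_0[T].
\]
It depends $K_0$-linearly on $z$, and it is nonzero if $z\ne0$. Let $\beta_0,\dots,\beta_{D-1}$ be elements of $K_0$, to be chosen in Proposition \ref{prop:design}. For $0\le d<D$ put
\[
k_d=\#\{k\in[w]:\ \theta_ke+2\eta\le d\},\qquad H_d=\{z\in K^{k_d}:\ f_z(\beta_d)=0\}.
\]
Our code is
\[
\mC=\{M:\ S_d(M)\in\Phi_{k_d}(H_d)\ \text{ for all }0\le d<D\}.
\]

\begin{lemma}\label{lem:rate}
The code $\mC$ is $\F_q$-linear and has rate at least $R_{a,b}(\rho,\tau)-\frac34\epsilon-o(1)$.
\end{lemma}
\begin{proof}
Each $H_d$ is cut out by one $K_0$-linear equation, so $\dim_{\F_q}H_d\ge k_dN-N/g$. By Lemma \ref{lem:sequence},
\[
\dim_{\F_q}\mC\ge N\sum_{d<D}k_d-\frac{ND}g\ge N\sum_{k=1}^{w}(D-\theta_ke-2\eta-1)_+-\frac{ND}g .
\]
Dividing by $wND$ gives at least $R_{a,b}(\rho,\tau)-3/g-o(1)$.
\end{proof}

\section{List decoding}
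Let $Y$ be the received matrix. We look for all errors $E$ with $\rank E\le e$ and $Y-E\in\mC$, and we find the terms $S_0(E),S_1(E),\dots$ one after another.

\subsection{Recurrences}
Let $\bS=(S_0,\dots,S_{d-1})$ be a sequence in $\MM_{a\times b}(K)$. A \emph{left recurrence of order $\ell$} for $\bS$ is a tuple of row vectors $\lambda_0,\dots,\lambda_\ell\in K^a$ such that
\begin{equation}\label{eq:left}
\sum_{h=0}^{\ell}\lambda_h^{[m]}S_{m-h}=0\qquad(\ell\le m<d).
\end{equation}
A \emph{right recurrence of order $\ell$} is a tuple of column vectors $\mu_0,\dots,\mu_\ell\in K^b$ such that
\begin{equation}\label{eq:right}
\sum_{h=0}^{\ell}S_{m-h}^{[h]}\,\mu_h=0\qquad(\ell\le m<d).
\end{equation}
We call $\lambda_0$ and $\mu_0$ the \emph{leading vectors}. Both systems are $K$-linear, as one sees by applying $[-m]$ to \eqref{eq:left}. Appending zero vectors to a recurrence gives a recurrence of higher order.

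\begin{defn}
A \emph{profile} is a tuple $(\kappa_1,\dots,\kappa_a;\nu_1,\dots,\nu_b)$ of nonnegative multiples of $\eta$ with $\sum_i(\kappa_i-\eta)_+\le e$ and $\sum_j(\nu_j-\eta)_+\le e$. Given a profile, let $A_i(\bS)$ be the space of leading vectors of the left recurrences of order $\kappa_i$, and let $B_j(\bS)$ be the space of leading vectors of the right recurrences of order $\nu_j$. The sequence $\bS$ is \emph{admissible} if $\dim A_i(\bS)\ge i$ and $\dim B_j(\bS)\ge j$ for all $i\in[a]$ and $j\in[b]$.
\end{defn}

There are at most $(ag+2)^{a+b}$ profiles, because $e\le aD\le ag\eta$. The spaces $A_i(\bS)$ and $B_j(\bS)$ can only shrink when $\bS$ is extended. Hence every prefix of an admissible sequence is admissible. For a profile we put
\[
J_d=\{(i,j)\in[a]\times[b]:\ \kappa_i+\nu_j\le d\}.
\]
By the definition of $\theta_k$, the $k$-th smallest of the numbers $\kappa_i+\nu_j$ is at most $\theta_ke+2\eta$. Therefore
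\begin{equation}\label{eq:J}
|J_d|\ge k_d\qquad(0\le d<D).
\end{equation}

\begin{lemma}\label{lem:profile}
If $\rank E\le e$, then $(S_0(E),\dots,S_{D-1}(E))$ is admissible for some profile.
\end{lemma}
\begin{proof}
Write $S_d(E)=U^{[d]}V$. Let $W_\ell\subseteq K^e$ be the sum of the row spaces of $U^{[-1]},\dots,U^{[-\ell]}$, with $W_0=0$. The spaces $\mathcal A_\ell=\{\lambda\in K^a:\lambda U\in W_\ell\}$ increase with $\ell$. The sum of $W_\ell$ and the row space of $U$ is $W_{\ell+1}^{[1]}$. So $\codim\mathcal A_\ell=\dim W_{\ell+1}-\dim W_\ell$, and $\sum_{\ell\ge0}\codim\mathcal A_\ell\le e$. If $\kappa_i'$ is the least $\ell$ with $\dim\mathcal A_\ell\ge i$, then
\[
\sum_{i=1}^a\kappa_i'=\sum_{\ell\ge0}\codim\mathcal A_\ell\le e .
\]
Each $\lambda_0\in\mathcal A_\ell$ occurs in a relation $\sum_{h=0}^\ell\lambda_hU^{[-h]}=0$. Applying $[m]$ and multiplying by $V$ gives \eqref{eq:left}. We take $\kappa_i$ to be $\kappa_i'$ rounded up to a multiple of $\eta$.

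The same argument with the column spaces of $V^{[1]},V^{[2]},\dots$ gives the $\nu_j$. Here a relation $\sum_hV^{[h]}\mu_h=0$ implies \eqref{eq:right}, because $S_{m-h}(E)^{[h]}=U^{[m]}V^{[h]}$.
\end{proof}

The decoder does not know which recurrences of a prefix belong to the true error. The next lemma shows that left and right recurrences nevertheless make a consistent prediction.

\begin{lemma}\label{lem:predict}
Fix a profile, a sequence $\bS=(S_0,\dots,S_{d-1})$ and a pair $(i,j)\in J_d$. There is a bilinear form $P_{ij}$ on $A_i(\bS)^{[d]}\times B_j(\bS)$, computable by linear algebra, with the following property. For every $X\in\MM_{a\times b}(K)$, the form $(x,y)\mapsto xXy-P_{ij}(x,y)$ has rank at most
\[
\min\bigl\{\dim A_i(\bS)-\dim A_i(\bS,X),\ \dim B_j(\bS)-\dim B_j(\bS,X)\bigr\},
\]
where $(\bS,X)$ denotes $\bS$ followed by $X$.
\end{lemma}
\begin{proof}
Let $(\lambda_h)$ be a left recurrence of order $\kappa_i$ and $(\mu_{h'})$ a right recurrence of order $\nu_j$ for $\bS$. Consider
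\[
\Sigma=\sum_{(h,h')\ne(0,0)}\lambda_h^{[d]}\,S_{d-h-h'}^{[h']}\,\mu_{h'} ,
\]
where $0\le h\le\kappa_i$ and $0\le h'\le\nu_j$. For fixed $h'\ge1$, the sum over $h$ vanishes: apply $[h']$ to \eqref{eq:left} with $m=d-h'\ge\kappa_i$. For fixed $h\ge1$, the sum over $h'$ vanishes by \eqref{eq:right} with $m=d-h\ge\nu_j$. Hence
\begin{equation}\label{eq:two}
\Sigma=\Bigl(\sum_{h\ge1}\lambda_h^{[d]}S_{d-h}\Bigr)\mu_0=\lambda_0^{[d]}\Bigl(\sum_{h'\ge1}S_{d-h'}^{[h']}\mu_{h'}\Bigr).
\end{equation}
The two expressions show that $\Sigma$ depends only on $(\lambda_0^{[d]},\mu_0)$ and is bilinear in this pair. Put $P_{ij}(\lambda_0^{[d]},\mu_0)=-\Sigma$.

If $\lambda_0\in A_i(\bS,X)$, we may choose $(\lambda_h)$ to be a recurrence for $(\bS,X)$. Its equation for $m=d$ and the first expression in \eqref{eq:two} give $\lambda_0^{[d]}X\mu_0+\Sigma=0$ for all $\mu_0\in B_j(\bS)$. So $A_i(\bS,X)^{[d]}$ lies in the left kernel of the form. By the second expression, $B_j(\bS,X)$ lies in its right kernel.
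\end{proof}

\subsection{Analysis of list and list size}
We use two standard facts about affine varieties over $\Omega$.
\begin{itemize}
\item[(F1)] If a subset of $\Omega^w$ is the zero set of polynomials of degree at most $\Delta$, where $\Delta\ge1$, then the degrees of its irreducible components add up to at most $\Delta^w$ (the B\'ezout inequality \cite{Hei83}).
\item[(F2)] On a variety of degree $\Delta$ and dimension less than $m$, any $m$ coordinates satisfy a nonzero polynomial relation of degree at most $\Delta$ \cite[Section 3]{DKL14}.
\end{itemize}

\begin{defn}
Let $J\subseteq[a]\times[b]$. Let $A=(A_i)_{i\in[a]}$ and $B=(B_j)_{j\in[b]}$ be subspaces of $\Omega^a$ and $\Omega^b$ with $\dim A_i\ge i$ and $\dim B_j\ge j$. Let $P=(P_{ij})_{(i,j)\in J}$ be bilinear forms on the products $A_i\times B_j$. For a matrix $X$, let $\delta_{ij}(X)$ be the form $xXy-P_{ij}(x,y)$ on $A_i\times B_j$. Define
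\[
\mV(J,A,B,P)=\bigl\{X\in\MM_{a\times b}(\Omega):\ \rank\delta_{ij}(X)\le\min\{\dim A_i-i,\ \dim B_j-j\}\text{ for all }(i,j)\in J\bigr\}.
\]
Subspaces and forms over $K$ are understood to be extended to $\Omega$.
\end{defn}

\begin{lemma}\label{lem:dimension}
Each irreducible component $\mW$ of $\mV(J,A,B,P)$ has dimension at most $w-|J|$ and degree less than $Q$.
\end{lemma}
\begin{proof}
The defining minors have degree at most $a$, so (F1) gives $\deg\mW\le a^w<Q$.

Choose $X\in\mW$ at which every $\delta_{ij}$ attains its maximum rank $r_{ij}$ on $\mW$. The left and right kernels $A_{ij}$ and $B_{ij}$ of $\delta_{ij}(X)$ have dimensions at least $i$ and $j$. Choose bases of $A_i$ and $B_j$ in which $\delta_{ij}(X)$ is an identity matrix of size $r_{ij}$ bordered by zeros. Let $x\in A_{ij}$ and $y\in B_{ij}$ be basis vectors. The minor of $\delta_{ij}$ on the first $r_{ij}$ rows and columns together with $x$ and $y$ vanishes on $\mW$, and its differential at $X$ is $Z\mapsto xZy$. Hence every tangent vector $Z$ to $\mW$ at $X$ satisfies $xZy=0$ for all $x\in A_{ij}$ and $y\in B_{ij}$.

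Since $\Omega$ is infinite, there are coordinates on $\Omega^a$ and $\Omega^b$ in which every $A_{ij}$ projects onto the first $i$ coordinates and every $B_{ij}$ projects onto the first $j$ coordinates. Pick $x_{ij}\in A_{ij}$ whose first nonzero coordinate is the $i$-th, and $y_{ij}\in B_{ij}$ whose first nonzero coordinate is the $j$-th. The lexicographically first nonzero entry of $x_{ij}\otimes y_{ij}$ is in position $(i,j)$, so these $|J|$ tensors are linearly independent. The tangent space, and hence $\mW$, has dimension at most $w-|J|$.
\end{proof}

The following proof adapts the pole order argument of \cite{DKL14} to exponents that are powers of $q$. Put $L_0=(aQ^w)^w$.

\begin{lemma}\label{lem:evasive}
Let $k\le|J|$ and let $\gamma\in\Omega^w$ have distinct entries. At most $L_0$ points $z\in\Omega^k$ satisfy $\Phi_{k,\gamma}(z)\in\mV(J,A,B,P)$.
\end{lemma}
\begin{proof}
These points are the zeros of polynomials of degree at most $aQ^w$. By (F1) it is enough to show that there are finitely many. Otherwise they contain an irreducible affine curve, whose image lies in one component $\mW$ of $\mV(J,A,B,P)$.

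Choose a place of the function field of the curve at which some $z_i$ has a pole. Let $v>0$ be the largest pole order among the $z_i$, and let $z^*\in\Omega^k\setminus\{0\}$ be the vector of their coefficients of order $-v$. The polynomial $\sum_iz_i^*T^i$ has fewer than $k$ roots. So there is a set $I$ of $w-k+1$ indices $l$ for which $\Phi_{k,\gamma}(z)_l$ has pole order exactly $vQ^l$.

By Lemma \ref{lem:dimension} and (F2), the coordinates indexed by $I$ satisfy a nonzero relation of degree less than $Q$ on $\mW$. A monomial with exponents $m_l<Q$ has pole order $v\sum_{l\in I}m_lQ^l$, and these orders are different for different monomials. So the relation cannot hold on the curve, a contradiction.
\end{proof}

\begin{defn}
The \emph{decoding tree} of $Y$ and a profile has as its nodes of depth $d\le D$ the admissible sequences $(S_0,\dots,S_{d-1})$ with $S_m(Y)-S_m\in\Phi_{k_m}(H_m)$ for all $m<d$. The parent of a node is obtained by deleting its last term.
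\end{defn}

By Lemma \ref{lem:profile}, every error that we are looking for appears at depth $D$ in one of these trees.

\begin{lemma}\label{lem:children}
Let $\bS$ be a node of depth $d<D$, and put $A=(A_i(\bS))_i$ and $B=(B_j(\bS))_j$.
\begin{itemize}
\item[{\rm (i)}] The node has at most $L_0$ children, and they can be found deterministically in polynomial time.
\item[{\rm (ii)}] Suppose that it has two different children $(\bS,X)$ and $(\bS,X')$, and that $A_i(\bS,X)=A_i(\bS)$ for all $i$. Then some nonzero $z\in H_d$ satisfies $\Phi_{k_d}(z)\in\mV(J_d,A^{[d]},B,0)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $P$ consist of the forms from Lemma \ref{lem:predict}. Since children are admissible, the last term of each child lies in $\mV=\mV(J_d,A^{[d]},B,P)$. This term equals $S_d(Y)-\Phi_{k_d}(z)$ for some $z\in H_d$. The set $S_d(Y)-\mV$ equals $\mV(J_d,A^{[d]},B,P')$, where $P'_{ij}(x,y)=xS_d(Y)y-P_{ij}(x,y)$. By \eqref{eq:J} and Lemma \ref{lem:evasive}, at most $L_0$ points $z$ are possible, even over $\Omega$.

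These points solve a zero-dimensional system over $K$ in which the number of variables, the number of equations and the degrees are bounded in terms of $q,a,b$. Elimination gives a nonzero univariate polynomial of bounded degree for each variable. Berlekamp's algorithm \cite{Ber70} finds its roots in $K$ deterministically in time polynomial in $N$, since $q$ is fixed. We then test each candidate by linear algebra. This proves (i).

In (ii), Lemma \ref{lem:predict} gives $\delta_{ij}(X)=0$ for all $(i,j)\in J_d$. Since $X'\in\mV$, it follows that $X'-X\in\mV(J_d,A^{[d]},B,0)$. Also $X'-X$ is a nonzero element of the linear space $\Phi_{k_d}(H_d)$.
\end{proof}

\subsection{Decoding radius}
We now evaluate \eqref{eq:R} and deduce the corollaries from Theorem \ref{thm:main}.

\begin{lemma}\label{lem:theta}
We have $\frac1a+\frac1b\le\theta_k\le\frac{a+b}{ab-k+1}$. If $a=1$, then $\theta_k=1+\frac1{b-k+1}$.
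\end{lemma}
\begin{proof}
Uniform vectors $\kappa$ and $\nu$ give the lower bound. The $ab$ numbers $\kappa_i+\nu_j$ add up to at most $a+b$, and $ab-k+1$ of them are at least as large as the $k$-th smallest. This gives the upper bound. For $a=1$ we may take $\kappa_1=1$, and the $k$-th smallest $\nu_j$ is at most $1/(b-k+1)$, with equality possible.
\end{proof}

The lower bound gives $\max\{a,\rho b\}\theta_k\ge1+\rho$, and so $R_{a,b}(\rho,\tau)\le(1-(1+\rho)\tau)_+$, as stated in the introduction.

\begin{proof}[Proof of Corollary \ref{cor:ratio}]
Put $y'=\tau\max\{a,\rho b\}(a+b)/(ab)$, which tends to $y$ as $a/b\to\rho$. The function $x\mapsto(1-y'/x)_+$ is nondecreasing. For $y'<1$, Lemma \ref{lem:theta} therefore gives
\[
R_{a,b}(\rho,\tau)\ge\frac1{ab}\sum_{m=1}^{ab}\Bigl(1-\frac{y'ab}m\Bigr)_+\ge\int_0^1\Bigl(1-\frac{y'}x\Bigr)_+dx=1-y'+y'\ln y' .
\]
This proves the first claim. The function $1-y+y\ln y$ and its derivative vanish at $y=1$, and its second derivative exceeds $1$ on $(0,1)$. So it is larger than $(1-y)^2/2$ on $(0,1)$. Taking $y=1-\sqrt{2R}$ gives the second claim.
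\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Take $a=1$ and $b=\lfloor1/\rho\rfloor$, so that $\max\{a,\rho b\}=1$. By Lemma \ref{lem:theta}, $R_{1,b}(\rho,\tau)$ is the right side of \eqref{eq:staircase}. It is at least $1-(1+\sigma_b)\tau$, where
\[\sigma_b=\frac1b\sum_{c=1}^b\frac1c\le\frac{1+\ln b}b .\]
So every radius below $(1-R)/(1+\sigma_b)$ is achievable. Part (ii) follows by taking $b=\Theta(\epsilon^{-1}\log(1/\epsilon))$ with $\sigma_b<\epsilon$. For part (i), take $(a,b)=(1,2)$ in Theorem \ref{thm:main}. Then $\theta_1=3/2$ and $\theta_2=2$, so $R_{1,2}(\rho,\tau)\ge1-\frac74\max\{1,2\rho\}\tau$. The coefficient of $\tau$ is less than $2$ for $\rho<4/7$, and it equals $7/4$ for $\rho\le1/2$.
\end{proof}

\section{Pruning list size}
Lemma \ref{lem:children}(i) bounds the size of a decoding tree only by an exponential in $D$. We now choose the $\beta_d$ so that the situation of Lemma \ref{lem:children}(ii) is rare.

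\subsection{A deterministic algorithm}
We use the following pseudorandom generator. Its seed has logarithmic length, so all its outputs can be listed.

\begin{lemma}[\cite{Lov09}; see also \cite{Vio09}]\label{lem:prg}
Fix a prime $p$ and an integer $\Delta$. Given $m$ and $\zeta>0$, one can compute in deterministic time ${\rm poly}(m/\zeta)$ a multiset $\Gamma\subseteq\F_p^m$ with the following property. For every polynomial $f$ over $\F_p$ of degree at most $\Delta$, the distributions of $f$ on $\Gamma$ and on $\F_p^m$ have statistical distance at most $\zeta$.
\end{lemma}

The next lemma replaces the periodicity used in earlier work.

\begin{lemma}\label{lem:cube}
Let $\mX\subseteq\Omega^s\times\Omega^s\times\Omega$ be a fixed constructible set defined over $\F_p$. Suppose that for each pair $(u,u')$ only finitely many $y$ satisfy $(u,u',y)\in\mX$. Then there is a constant $L_\mX$ such that, for all large $N_0$, one can find in deterministic time ${\rm poly}(N_0)$ an element $\beta\in\F_{q^{N_0}}$ with the following property. For every $u\in\Omega^s$, the integers $d$ with
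\begin{equation}\label{eq:bad}
\bigl(u,\,u^{[d]},\,\beta^{[-d]}\bigr)\in\mX
\end{equation}
lie in at most $L_\mX$ residue classes modulo $N_0$.
\end{lemma}
\begin{proof}
\emph{A relation on the hypercube.} Put $r=2s+1$, and let $\bone_1,\dots,\bone_r$ be the unit vectors of $\mathbb Z^r$. The edges of the cube $\{0,1\}^r$ are the pairs $(x,l)$ with $x_l=0$, and there are $m=r2^{r-1}$ of them. Consider all assignments of a vector $u_x\in\Omega^s$ to each vertex and an element $y_{x,l}\in\Omega$ to each edge such that
\begin{equation}\label{eq:edge}
(u_x,u_{x+\bone_l},y_{x,l})\in\mX\quad\text{for every edge }(x,l).
\end{equation}
They form a constructible set with finite fibres over the vertex variables. Its dimension is therefore at most $s2^r<m$. So some nonzero polynomial $G$ in the $m$ edge variables vanishes on all these assignments. Multiplying $G$ by its Galois conjugates, we may assume that its coefficients lie in $\F_p$. This polynomial does not depend on $N_0$, and it can be computed by elimination. Let $\Delta=\deg G$ and fix $h\ge1$ with $q^h>\Delta$.

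For $\bd=(d_1,\dots,d_r)\in\mathbb Z^r$, define a map $F_\bd:\F_{q^{N_0}}\to\F_{q^{N_0}}$ by
\[
F_\bd(\beta)=G\Bigl(\bigl(\beta^{[\langle x-\bone_l,\bd\rangle]}\bigr)_{(x,l)}\Bigr).
\]
It depends only on $\bd$ modulo $N_0$. Suppose that $d_1,\dots,d_r$ all satisfy \eqref{eq:bad} for the same $u$. As $\mX$ is stable under Frobenius, the assignment $u_x=u^{[\langle x,\bd\rangle]}$, $y_{x,l}=\beta^{[\langle x-\bone_l,\bd\rangle]}$ satisfies \eqref{eq:edge}. Hence $F_\bd(\beta)=0$.

\emph{Separated tuples.} Call $\bd$ \emph{separated} if $\langle v,\bd\rangle$ has distance at least $h$ from $N_0\mathbb Z$ for every nonzero $v\in\{-2,\dots,2\}^r$. Put $L_\mX=4h5^r$. From any set of more than $L_\mX$ residue classes we can choose a separated tuple greedily. Indeed, when $d_l$ is chosen, each $v$ whose last nonzero coordinate is $v_l$ excludes at most $4h$ classes. So it suffices to find $\beta$ with $F_\bd(\beta)\ne0$ for all separated $\bd$. These are at most $N_0^r$ conditions.

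\emph{A random $\beta$ works.} Let $\bd$ be separated. The $m$ vectors $x-\bone_l$ are distinct and their differences lie in $\{-2,\dots,2\}^r$. So the $m$ residues $\langle x-\bone_l,\bd\rangle$ have mutual distances at least $h$ on the cycle $\mathbb Z/N_0\mathbb Z$. Some gap between consecutive residues has length at least $N_0/m$. After a rotation, the residues are represented by integers $j_1,\dots,j_m$ in $[0,N_0-N_0/m]$ with mutual distances at least $h$. A Frobenius conjugate of $F_\bd(\beta)$ is then the value at $\beta$ of
\[G\bigl(T^{q^{j_1}},\dots,T^{q^{j_m}}\bigr).\]
Since $q^h>\Delta$, distinct monomials of $G$ give distinct powers of $T$. So this polynomial is nonzero, and its degree is at most $\Delta q^{N_0-N_0/m}$. For uniform $\beta$ we get $\Pr[F_\bd(\beta)=0]\le\Delta q^{-N_0/m}$.

\emph{Derandomization.} Identify $\F_{q^{N_0}}$ with a coordinate space over $\F_p$. Frobenius is linear, so the coordinates of $F_\bd$ are polynomials of degree at most $\Delta$. The indicator of $F_\bd(\beta)=0$ is the average of $\chi(F_\bd(\beta))$ over all additive characters $\chi$, and each $\chi(F_\bd(\beta))$ is a function of one polynomial of degree at most $\Delta$. Take $\Gamma$ from Lemma \ref{lem:prg} with $\zeta=N_0^{-r}/4$. A uniform element of $\Gamma$ violates one of the conditions with probability at most $N_0^r(\Delta q^{-N_0/m}+2\zeta)$, which is less than $1$ for large $N_0$. We find $\beta$ by testing all elements of $\Gamma$ against all separated tuples.
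\end{proof}

\begin{prop}\label{prop:design}
There is a constant $L_1=L_1(q,a,b,g)$ such that, for large $n$, one can compute $\beta_0,\dots,\beta_{D-1}\in K_0$ in deterministic polynomial time with the following property. Let $J\subseteq[a]\times[b]$ and $k\le|J|$, and let $A_i\subseteq K^a$ and $B_j\subseteq K^b$ be subspaces with $\dim A_i\ge i$ and $\dim B_j\ge j$. Then there are at most $L_1$ indices $0\le d<D$ for which some nonzero $z\in K^k$ satisfies
\begin{equation}\label{eq:design}
f_z(\beta_d)=0\qquad\text{and}\qquad\Phi_k(z)\in\mV(J,A^{[d]},B,0).
\end{equation}
If $a=1$, one can take $L_1=gbL_0$.
\end{prop}
\begin{proof}
Let $a=1$ and take any distinct $\beta_d\in K_0$. Here $A_1=K$, so the second condition in \eqref{eq:design} does not involve $d$. By Lemma \ref{lem:evasive} it holds for at most $L_0$ vectors $z$. For each nonzero one, $f_z$ has fewer than $gb$ roots. This proves the last claim.

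For general $a$, call $(J,k,(\dim A_i)_i,(\dim B_j)_j)$ the \emph{type}. The number of types is bounded in terms of $a$ and $b$. For a fixed type, a \emph{datum} is a tuple $(\gamma,\xi,\mathsf A,\mathsf B)$ over $\Omega$, where $\gamma\in\Omega^w$, $\xi\in\Omega^g$, and $\mathsf A$ and $\mathsf B$ are lists of matrices of the sizes needed to hold bases of the $A_i$ and $B_j$. The datum is \emph{regular} if $\gamma$ has distinct entries and all these matrices have full rank. We then identify the matrices with the spaces they span.

Let $u=(\gamma^{(h)},\xi^{(h)},\mathsf A^{(h)},\mathsf B^{(h)})_{0\le h<g}$ be a list of $g$ data, and let $u'$ be a second such list, written with primes. We put $(u,u',y)$ in $\mX$ if all the data are regular and there are $z^{(0)},\dots,z^{(g-1)}\in\Omega^k$ such that
\begin{itemize}
\item $\Phi_{k,\gamma^{(h)}}(z^{(h)})\in\mV(J,\mathsf A'^{(h)},\mathsf B^{(h)},0)$ for every $h$, and
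\item the polynomial $\sum_{i<k}\sum_{j<g}\bigl(\sum_{h<g}\xi^{(h)}_jz^{(h)}_i\bigr)T^{gi+j}$ is nonzero and vanishes at $y$.
\end{itemize}
By Chevalley's theorem, $\mX$ is constructible over $\F_p$. It does not depend on $n$. For given $(u,u')$, Lemma \ref{lem:evasive} leaves finitely many choices for the $z^{(h)}$, and hence for $y$. We pad the lists $u$ and $u'$ with zeros to a common length $s$ and replace $\mX$ by the union over all types. Apply Lemma \ref{lem:cube} to this set and put $\beta_d=\beta^{[-d]}$.

Now let $J,k,A,B$ be given. Form a datum from the fixed $\gamma$ and $\xi$ of Section 2 and from bases of the $A_i$ and $B_j$. Let $u$ list its conjugates under $[hN_0]$ for $0\le h<g$. Suppose that \eqref{eq:design} holds for some $d$ and $z\ne0$, and take $u'=u^{[d]}$ and $z^{(h)}=z^{[hN_0]}$. The first condition above follows by applying $[hN_0]$ to the second half of \eqref{eq:design}. The polynomial in the second condition is $f_z$, by the definition of the trace. So $(u,u^{[d]},\beta^{[-d]})\in\mX$. Since $D\le gN_0$, Lemma \ref{lem:cube} allows at most $L_1=gL_\mX$ such indices $d$.
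\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Choose the $\beta_d$ by Proposition \ref{prop:design}. The field $K$ can be constructed deterministically in polynomial time \cite{Sho90}, and a basis of $\mC$ is then found by linear algebra. By Lemma \ref{lem:rate}, the rate is at least $R_{a,b}(\rho,\tau)-\epsilon$ for large $n$.

Fix $Y$ and a profile, and consider a path from the root to any node of the decoding tree. Let $\mT_d$ be the tuple of all spaces $A_i$ and $B_j$ at the node of depth $d$ on this path. These spaces decrease along the path, so $\mT_{d+1}\ne\mT_d$ for at most $a^2+b^2$ values of $d$. The sets $J_d$ and the numbers $k_d$ increase, and each changes at most $ab$ times. Hence the triple $(\mT_d,J_d,k_d)$ takes at most $(a+b)^2+1$ values.

Suppose that $\mT_{d+1}=\mT_d$ and that the node of depth $d$ has more than one child. By Lemma \ref{lem:children}(ii), condition \eqref{eq:design} holds at $d$ for the triple $(\mT_d,J_d,k_d)$. By \eqref{eq:J} and Proposition \ref{prop:design}, this happens at most $L_1$ times for each value of the triple. So the path leaves at most
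\[
\Lambda=a^2+b^2+\bigl((a+b)^2+1\bigr)L_1
\]
nodes that have more than one child. A walk that starts at the root and always moves to a uniformly random child therefore reaches any given node with probability at least $L_0^{-\Lambda}$. It follows that the tree has at most $L_0^\Lambda$ nodes of each depth.

The decoder builds the trees of all profiles level by level, using Lemma \ref{lem:children}(i). It converts each node of depth $D$ into a matrix $E$ by Lemma \ref{lem:sequence}, and outputs the codeword $Y-E$ if $\rank E\le e$. By Lemma \ref{lem:profile}, it finds every codeword within distance $e$ of $Y$. The list size is at most
\[
L=(ag+2)^{a+b}L_0^{\Lambda},
\]
and the running time is $L\cdot{\rm poly}(n)$. If $a=1$, then $\Lambda=O(g)=O(1/\epsilon)$ for fixed $q$ and $b$, which gives $L=\exp(O(1/\epsilon))$.
\end{proof}

\subsection{A Monte Carlo algorithm}
Since the list already has constant size, a subcode with bounded independence, in the spirit of \cite{GW13}, is enough to reduce it to $O(1/\epsilon)$.

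\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Apply part (i) with $\epsilon/2$ in place of $\epsilon$. This gives a code $\mC$ of some dimension $m$ and constant list size $L$. Put $r=\lfloor\epsilon nt/2\rfloor\le m$ and $\ell=\lceil4/\epsilon\rceil$, and identify $\mC$ with $\F_q^{m-r}\times\F_q^r$. Choose a uniformly random polynomial of degree less than $\ell$ over $\F_{q^m}$. Restricting it to a subspace of dimension $m-r$ and keeping $r$ coordinates of its values gives a map $\psi:\F_q^{m-r}\to\F_q^r$ whose values are uniform and $\ell$-wise independent. The subcode
\[\mC'=\{(x,\psi(x)):x\in\F_q^{m-r}\}\]
has rate at least $R_{a,b}(\rho,\tau)-\epsilon$ and can be encoded in polynomial time.

Any $\ell$ distinct codewords of $\mC$ all lie in $\mC'$ with probability at most $q^{-r\ell}$. There are $q^{nt}$ received words, and the list of each has at most $L^\ell$ subsets of size $\ell$. Since $r\ell\ge2nt-\ell$, the probability that some list contains $\ell$ codewords of $\mC'$ is at most $(qL)^\ell q^{-nt}$. Outside this event, every list of $\mC'$ has size at most $\ell-1<4/\epsilon$. To decode $\mC'$, run the decoder of $\mC$ and keep the outputs that lie in $\mC'$.
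\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber70} E.~R. Berlekamp, {\it Factoring polynomials over large finite fields,} Math. Comp., {\bf 24}(1970), 713--735.

\bibitem{Del} P. Delsarte, {\it Bilinear forms over a finite field, with applications to coding theory,} J. Combin. Theory Ser. A, {\bf 25}(1978), 226--241.

\bibitem{D15} Y. Ding, {\it On list-decodability of random rank metric codes and subspace codes,} IEEE Trans. Inform. Theory, {\bf 61}(2015), 51--59.

\bibitem{DKL14} Z. Dvir, J. Koll\'ar and S. Lovett, {\it Variety evasive sets,} Comput. Complexity, {\bf 23}(2014); arXiv:1203.4532.

\bibitem{DL12} Z. Dvir and S. Lovett, {\it Subspace evasive sets,} STOC 2012, 351--358.

\bibitem{Ga85} E.~M. Gabidulin, {\it Theory of codes with maximum rank distance,} Probl. Inform. Transm., {\bf 21}(1985), 1--12.

\bibitem{GPT91} E.~M. Gabidulin, A.~V. Paramonov and O.~V. Tretjakov, {\it Ideals over a non-commutative ring and their application in cryptology,} EUROCRYPT 1991, 482--489.

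\bibitem{GXYZ24} Z. Guo, C. Xing, C. Yuan and Z. Zhang, {\it Random Gabidulin codes achieve list decoding capacity in the rank metric,} FOCS 2024.

\bibitem{GXYZ25} Z. Guo, C. Xing, C. Yuan and Z. Zhang, {\it Gabidulin codes achieve list decoding capacity with an order-optimal column-to-row ratio,} APPROX/RANDOM 2025, Article 43.

\bibitem{GR18} V. Guruswami and N. Resch, {\it On the list-decodability of random linear rank-metric codes,} arXiv:1710.11516.

\bibitem{GW13} V. Guruswami and C. Wang, {\it Linear-algebraic list decoding for variants of Reed--Solomon codes,} IEEE Trans. Inform. Theory, {\bf 59}(2013), 3257--3268.

\bibitem{GWX16} V. Guruswami, C. Wang and C. Xing, {\it Explicit list-decodable rank-metric and subspace codes via subspace designs,} IEEE Trans. Inform. Theory, {\bf 62}(2016), 2707--2718.

\bibitem{GX13} V. Guruswami and C. Xing, {\it List decoding Reed--Solomon, algebraic-geometric, and Gabidulin subcodes up to the Singleton bound,} STOC 2013.

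\bibitem{Hei83} J. Heintz, {\it Definability and fast quantifier elimination in algebraically closed fields,} Theoret. Comput. Sci., {\bf 24}(1983), 239--277.

\bibitem{Kal71} R.~E. Kalman, {\it On minimal partial realizations of a linear input/output map,} in Aspects of Network and System Theory, Holt, Rinehart and Winston, 1971.

\bibitem{KK08} R. Koetter and F.~R. Kschischang, {\it Coding for errors and erasures in random network coding,} IEEE Trans. Inform. Theory, {\bf 54}(2008), 3579--3591.

\bibitem{LXY23} S. Liu, C. Xing and C. Yuan, {\it List decoding of rank-metric codes with row-to-column ratio bigger than $1/2$,} ICALP 2023, LIPIcs {\bf 261}, 89:1--89:14.

\bibitem{Lov09} S. Lovett, {\it Unconditional pseudorandom generators for low-degree polynomials,} Theory of Computing, {\bf 5}(2009), 69--82.

\bibitem{Mas69} J.~L. Massey, {\it Shift-register synthesis and BCH decoding,} IEEE Trans. Inform. Theory, {\bf 15}(1969), 122--127.

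\bibitem{RWZ15} N. Raviv and A. Wachter-Zeh, {\it Some Gabidulin codes cannot be list decoded efficiently at any radius,} arXiv:1501.04272.

\bibitem{Sho90} V. Shoup, {\it New algorithms for finding irreducible polynomials over finite fields,} Math. Comp., {\bf 54}(1990), 435--447.

\bibitem{SJB11} V. Sidorenko, L. Jiang and M. Bossert, {\it Skew-feedback shift-register synthesis and decoding interleaved Gabidulin codes,} IEEE Trans. Inform. Theory, {\bf 57}(2011), 621--632.

\bibitem{Vio09} E. Viola, {\it The sum of $d$ small-bias generators fools polynomials of degree $d$,} Comput. Complexity, {\bf 18}(2009), 209--217.

\bibitem{WZZ14} A. Wachter-Zeh and A. Zeh, {\it List and unique error-erasure decoding of interleaved Gabidulin codes with interpolation techniques,} arXiv:1404.6048.

\bibitem{XY} C. Xing and C. Yuan, {\it A new class of rank-metric codes and their list decoding beyond the unique decoding radius,} arXiv:1509.07337.

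\bibitem{YZ26} C. Yuan and R. Zhu, {\it Random Gabidulin codes achieve list decoding capacity over arbitrary base fields,} arXiv:2612.01276.

\end{thebibliography}
\end{document}
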